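# Exactly Quantized Density Steps in Rapidly Rotating Interacting Fermi Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the density steps of a rapidly rotating two-dimensional Fermi gas keep their exact heights, integer multiples of $M\omega_\perp/(\pi\hbar)$, when the atoms have a weak finite-range interaction of either sign. The error is exponentially small in the radius of the cloud and in the inverse temperature. The coupling does not decrease with particle number, and we use neither a mean field nor a truncation of the Landau levels.

A trapped Fermi gas rotating near its trap frequency behaves like electrons in a strong magnetic field. Ho and Ciobanu [1] found that the density of the ideal gas then forms a staircase, with one step for each filled Landau level. The ideal gas is now understood in detail, including anisotropic traps [2], the edges of the steps [3], finite temperature [4] and counting statistics [5]. Much less is known when the atoms interact, a problem raised in [3]. Existing treatments use a BCS mean field [6], or prove convergence to a mean-field functional in a scaling limit [7]. For the untrapped gas, quantization of the density has recently been proved within Hartree–Fock theory [8]. These results leave open whether the steps of the true many-body state are quantized exactly or only approximately.

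In this paper we show that they are quantized up to exponentially small errors. There are three obstacles. The cloud has a gapless edge at every step. The slope of the trap would ordinarily give corrections that are powers of $1-\Omega/\omega_\perp$. Finally, the interaction is unbounded even in a small region, which can hold any number of atoms.

For spin lattices the first obstacle was overcome in [9,10], from which we take the idea of varying the state locally. We also use the Kirkwood–Thomas ansatz in Yarotsky's form [11], and auxiliary modes in the spirit of Hastings [12]. Two further ingredients remove the other obstacles. The trap term annihilates a suitable interacting reference state, so it causes no power-law error. The Pauli principle controls the continuum interaction once the expansion is resolved by occupation numbers.

**2D gas with interactions**: We set $\hbar=M=\omega_\perp=k_B=1$ and $\epsilon=1-\Omega$. The atoms have $g$ internal states, whose labels are summed over and suppressed. In the rotating frame,

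$$H=\int\psi^\dagger(h-\mu+U)\psi+\lambda W,\qquad h=\tfrac12{\bf p}^2+\tfrac12r^2-\Omega L_z, \tag{1}$$

$$W=\tfrac12\iint w(|{\bf r}-{\bf r}'|)\,\psi^\dagger({\bf r})\psi^\dagger({\bf r}')\psi({\bf r}')\psi({\bf r}),$$

where $U$ is an optional wall. With ${\bf\Pi}={\bf p}-\hat{\bf z}\times{\bf r}$ we have

$$h=h_L+\epsilon L_z,\qquad h_L=\tfrac12{\bf\Pi}^2,\qquad L_z=\hat{\bf z}\cdot({\bf r}\times{\bf\Pi})+r^2. \tag{2}$$

The Landau levels of $h_L$ are $1,3,5,\dots$, each with density $g/\pi$. The local chemical potential is $\mu(r)=\mu-\epsilon r^2$.

Let $0<\Omega\le2$, and assume the following for a fixed number $A\geq1$.

- The potential $w$ is measurable, obeys $|w|\le1$, and vanishes beyond distance $A$.
- The wall vanishes for $r\le R_w$, and $0\le U\le A(1+r-R_w)^A$ beyond. The case $R_w=\infty$ is allowed.
- The effective potential $\mathcal V=\frac12(1-\Omega^2)r^2+U-\mu$ is at least $-A$ and grows at least linearly at infinity.

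Let $\rho$ be the density in any ground state of $H$ in Fock space ($T=0$), or in the Gibbs state at $0<T\le1$.

**Theorem.** *Fix $A$, $g$, an integer $\nu\ge1$ and $0<\eta<1$. There are $\lambda_0,c,C>0$, depending only on these, with the following property. If $|\lambda|\le\lambda_0$, and a point ${\bf r}_0$ and a length $d>0$ satisfy*

$$2\nu-1+\eta\le\mu(r_0)\le2\nu+1-\eta,\qquad|\epsilon|\,d\,(r_0+d)\le1,\qquad r_0+d\le R_w, \tag{3}$$

*then*

$$\int_{|{\bf r}-{\bf r}_0|\le1}\Big|\rho({\bf r})-\frac{g\nu}{\pi}\Big|\,d^2r\le C\big(e^{-cd}+e^{-\eta/4T}\big). \tag{4}$$

Without a wall, $\epsilon r_0^2\le A$, and we may take $d=(4A\epsilon)^{-1/2}$. Since the steps hold $N\sim1/\epsilon$ atoms, the ground-state error is $e^{-c\sqrt N}$. The first condition in (3) excludes only the rings where $\mu(r)$ is within $\eta$ of a Landau level, and $\eta$ may be as small as we like. With a wall, $\Omega\geq\omega_\perp$ is also covered.

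In ordinary units the height is $g\nu M\omega_\perp/(\pi\hbar)$, independent of $\lambda$, $w$ and $\Omega$. The local density approximation of [1] has $\Omega$ in place of $\omega_\perp$ here, and eq. (4) is accurate enough to tell the two apart.

To derive eq. (4), we rewrite the gas as a lattice system and construct a gapped reference state. We then show that the trapped state is locally close to it, and compute its density. The constants $c,C$ may change from line to line.

**Local energy bound**: We write the state as a unit vector $\Psi$. At $T>0$ this is the square root of the density matrix, with operators acting from the left. For any bounded $B$ and $\kappa\geq0$,

$$\langle B^\dagger[H,B]\rangle\ge-\kappa\langle B^\dagger B\rangle-Te^{-\kappa/T}\|B\|^2. \tag{5}$$

At $T=0$ the left side is nonnegative. At $T>0$, insert eigenstates and use $E_i-E_f\le\kappa+Te^{(E_i-E_f-\kappa)/T}$. This is a form of the energy–entropy inequality [13].

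Write $h-\mu+U=\frac12{\bf\Pi}_\Omega^2+\mathcal V$, with ${\bf\Pi}_\Omega={\bf p}-\Omega\hat{\bf z}\times{\bf r}$. On a unit square $\square$ the vector potential can be gauged to be bounded, so the Neumann eigenvalues of ${\bf\Pi}_\Omega^2$ obey $\varepsilon_i\ge ci-C$. The Pauli principle then gives

$$N_\square^2\le C(N_\square+\tau_\square),\qquad\tau_\square=\int_\square({\bf\Pi}_\Omega\psi)^\dagger\cdot{\bf\Pi}_\Omega\psi. \tag{6}$$

Thus for small $|\lambda|$ the interaction is dominated by the kinetic energy and particle number, and the ground and Gibbs states exist.

Let $\theta=e^{-|{\bf r}-{\bf r}_1|}$, and let $f_i$ run over the Neumann eigenfunctions of all squares of a grid. Apply (5) with $B=\psi(\theta f_i)$ and $\kappa=\varepsilon_i/4$, and sum over $i$. This gives

$$\tfrac14\int\langle|{\bf\Pi}_\Omega\theta\psi|^2\rangle\le(A+\tfrac12)\int\theta^2\rho+|\lambda|\iint\theta({\bf r})^2|w|\,\rho_2+C,$$

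where $\rho_2$ is the pair density. By (6), the finite quantity $\mathcal X=\sum_\square(\sup_\square\theta^2)\langle N_\square^2\rangle$ obeys $\mathcal X\le C(1+\mathcal X^{1/2}+|\lambda|\mathcal X)$. Hence, for small $|\lambda|$ and every square,

$$\langle N_\square^2\rangle+\langle\tau_\square\rangle\le C. \tag{7}$$

This proves (4) for bounded $d$, so we may assume $d$ is large.

**Lattice form**: Put $\mu_0=\mu(r_0)$. Let $P$ project on the $\nu$ lowest Landau levels, and let $Q=1-P$. The kernels of $P$, ${\bf\Pi}P$ and $h_LP$ are bounded by $Ce^{-|{\bf r}-{\bf r}'|^2/4}$. By (2),

$$h-\mu=(h_L-\mu_0)+G,\qquad G=\epsilon(L_z-r_0^2),\qquad[G,P]=0.$$

We describe the gas by particles in the range of $Q$ and holes in the range of $P$. Their one-body space $\mathcal K$ is a subspace of $\mathcal D=\mathfrak h\oplus\bar{\mathfrak h}$, where $\mathfrak h=L^2(\mathbb R^2;\mathbb C^g)$. In terms of the two fields $c_\pm$ on $\mathcal D$,

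$$\psi=c_+-Pc_++Pc_-^\dagger. \tag{8}$$

Their energy is the restriction to $\mathcal K$ of

$$k=|h_L-\mu_0|=h_L-\mu_0+2(\mu_0-h_L)P\ge\eta,$$

which acts on both summands of $\mathcal D$ (complex conjugated on the second). From here on, energies and $T$ are measured in units of $\eta$.

Choose a smooth $\chi$ supported in $(-1,1)^2$ such that $\chi_x({\bf r})=\chi({\bf r}/\ell-x)$, $x\in\mathbb Z^2$, satisfy $\sum_x\chi_x^2=1$. Site $x$ carries the part $\mathcal D_x$ of $\mathcal D$ supported in the square of side $2\ell$ centered at $\ell x$. Let $k_x$ be the Dirichlet restriction of the form $k$ to this square, and let $k_0=\oplus_x k_x$.

The map $Jf=(\chi_xf)_x$ is an isometry from $\mathcal D$ into $\oplus_x\mathcal D_x$. With $\Theta=JJ^\dagger$ and $\mathcal C=k_0J-Jk$, define

$$\hat k=JkJ^\dagger+(1-\Theta)k_0(1-\Theta)=k_0-(1-\Theta)\mathcal CJ^\dagger-J\mathcal C^\dagger. \tag{9}$$

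We call the modes orthogonal to $J\mathcal K$ *auxiliary*. They have positive energy, and $\hat k$ does not couple them to the physical modes.

Let $N_x$ and $H_x$ be the number and energy operators obtained by second quantizing $1$ and $k_x$. The diamagnetic bound on the heat trace, together with $k_x\geq 1$, shows that the $j$th eigenvalue of $k_x$ is at least $cj/\ell^2$. Therefore, for some $c_\ell>0$,

$$m_x:=\max(N_x,c_\ell N_x^2)\le H_x,\qquad {\rm Tr}\,e^{-\beta H_x}<\infty\quad(\beta>0).$$

For a set $Y$ of sites, $N_Y$, $m_Y$ and $H_Y$ denote sums over $Y$. We put $K_Y=1+H_Y$ and $H_0=\sum_xH_x$. The projector on the vacuum of $Y$ is $\mathcal P_Y$, and $\mathcal Q_Y=1-\mathcal P_Y$. Finally, $t(Y)$ is the least number of sites in a connected set containing $Y$. It bounds the cardinality and diameter of $Y$, increases with $Y$, and is subadditive on overlapping sets.

A *term* $V_Y$ is an even operator on a set $Y$ of at most four sites that changes each $N_x$ by a fixed amount. Several terms may share the same $Y$. Its *size* $|V_Y|$ is the least constant with

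$$\|V_Y\varphi\|,\ \|V_Y^\dagger\varphi\|\le|V_Y|\,\|(1+m_Y)^{1/2}K_Y^{1/2}\varphi\|. \tag{10}$$

Since $1+m_Y\le K_Y$, interpolation gives

$$|\langle\varphi,V_Y\varphi'\rangle|\le|V_Y|\,\|K_Y^{1/2}\varphi\|\,\|K_Y^{1/2}\varphi'\|. \tag{11}$$

The *strength* at $x$ of a sum of terms is $s_x=\sum_{Y\ni x}|V_Y|e^{5t(Y)}$.

Let $x_0$ be the site nearest ${\bf r}_0/\ell$, and put $D=\gamma d/\ell\geq1$, with $\gamma\le\frac12$ to be chosen. So that the auxiliary modes have a Gibbs state, we add to their energy the operator $\gamma|x-x_0|^2/D^2$, compressed to the auxiliary space. We put them in equilibrium at temperature $T$, which does not affect the physical gas. Call the total Hamiltonian $\hat H$. Eq. (5) holds for it as well.

Let $\Lambda$ be a disc centered on the rotation axis and containing all points within $d$ of ${\bf r}_0$. Let $W_\Lambda$ be $W$ with both points restricted to $\Lambda$. Up to a constant [14],

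$$\hat H=H_\Lambda+\mathcal G+\mathcal R,\qquad H_\Lambda=H_0+V. \tag{12}$$

Here $V$ consists of $\lambda W_\Lambda$ and the second quantized $\hat k-k_0$. The operator $\mathcal G$ consists of the normal ordered $\int\psi^\dagger G\psi$ and the auxiliary trap, and $\mathcal R=\int U\psi^\dagger\psi+\lambda(W-W_\Lambda)$.

*Given $\delta>0$, we can choose $\ell$ large, and then $\gamma$ and $\lambda_0$ small, so that*

$$s_x(V)\le\delta,\qquad s_x(\mathcal G)\le\delta\Big(1+\frac{|x-x_0|}{D}\Big)^2,\qquad s_x(\mathcal R)\le Ce^{|x-x_0|-D}. \tag{13}$$

To derive (13), consider first a one-body block $b$ from site $x$ to site $y$. For orthonormal modes at $y$,

$$\Big\|\sum_ic_i^\dagger\varphi_i\Big\|^2\le\sum_i\|(1+N_y)^{1/2}\varphi_i\|^2 .$$

So $b$ gives a term of size at most $\max(\|bk_x^{-1/2}\|,\|b^\dagger k_y^{-1/2}\|)$.

The components of $\mathcal C$ are the commutators $[k,\chi_x]$. Each is a first-order operator in ${\bf\Pi}$ plus a Gaussian kernel, with coefficients $O(1/\ell)$. By (9), the blocks of $\hat k-k_0$ have size at most $C\ell^{-1}e^{-c|x-y|^2}$, with $C,c$ independent of $\ell$. In particular $\hat k\ge k_0/2$ for large $\ell$.

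The operator $G$ is also first order in ${\bf\Pi}$. By (2) and (3), its coefficients at distance $s$ from ${\bf r}_0$ are bounded by

$$|\epsilon|\,(r+|r^2-r_0^2|)\le C\,\frac{1+s}{d}\Big(1+\frac sd\Big).$$

Near site $x$ this is at most $C\gamma(1+|x-x_0|/D)^2$, and so is the auxiliary trap. The projections involved have Gaussian kernels, so the bound on $\mathcal G$ follows.

For the interaction, insert $c_\pm=\sum_x\chi_xc_{x,\pm}$ in (8). Each site contributes three pieces to $\psi({\bf r})$. One is the pointwise annihilator $\chi_xc_{x,+}({\bf r})$. The other two are bounded fields whose norms are Gaussian small in the distance from ${\bf r}$ to the square of $x$. All these pieces anticommute, so in $\psi({\bf r}')\psi({\bf r})$ the pointwise ones can be placed on the right.

Take a product of two pieces, from sites $x$ and $y$, and apply it to $\varphi$. Its squared norm, integrated over two unit squares, is at most the Gaussian factors times $C\|(1+N_x+N_y)\varphi\|^2$. By the Cauchy–Schwarz inequality, each four-field term is form bounded by $(1+N_Y)^2$ times such factors. It is then also bounded as an operator by a multiple of $(1+N_Y)^2$, because it shifts occupation numbers by fixed amounts. Since $(1+N_Y)^2\le C_\ell(1+m_Y)$, the interaction has strength at most $C_\ell|\lambda|$.

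The same argument applies to $\mathcal R$. Its integrands grow at most polynomially and vanish unless a point lies at least $d\ge2\ell D$ from ${\bf r}_0$. This completes (13).

We also need

$$\langle H_x\rangle\le C(D+|x-x_0|)^2. \tag{14}$$

The physical particles and holes have density matrices $Q\varrho_1Q$ and $P(1-\varrho_1)P$, where $0\le\varrho_1\le1$ is the one-body density matrix of the gas. Their contribution is at most $C\,{\rm Tr}(\varrho_1\chi_xk\chi_x)+C\,{\rm Tr}(P\chi_xk\chi_x)$. This is bounded by $C(1+|x-x_0|)^2$, by (7) and ${\bf\Pi}={\bf\Pi}_\Omega-\epsilon\hat{\bf z}\times{\bf r}$. The total energy of the auxiliary modes is at most $C\sum_xe^{-c|x-x_0|^2/D^2}\le CD^2$, by the min–max principle.

Below, $\delta$ is a sufficiently small absolute constant.

**Reference state**: Let $\Phi$ be the vacuum. A configuration $n=(n_x)$ of occupation numbers has finite support $X(n)$. For a vector $v_n$ with these occupation numbers, let $\hat v_n$ be the operator that creates $v_n$ when $X(n)$ is empty and gives zero otherwise. Then $\|\hat v_n\|=\|v_n\|$. Even operators of this kind commute, and their product vanishes when the supports overlap.

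We look for an eigenvector

$$\Psi_\Lambda=e^S\Phi,\qquad S=\sum_{n\ne0}\hat v_n,$$

with $S$ even. Put $u_n=H_0v_n$ and

$$\|u\|=\sup_x\sum_{X(n)\ni x}e^{5t(X(n))}\|u_n\| .$$

For any term $V_Y$,

$$e^{-S}V_Ye^S=\sum_\alpha O_\alpha,\qquad O_\alpha=\pm\,\hat v_1\cdots\hat v_p\,V_Y\,\hat v_{p+1}\cdots\hat v_q. \tag{15}$$

The label $\alpha$ specifies the term and two unordered sets of configurations, whose supports $X_i$ all meet $Y$. We write $Z_\alpha=Y\cup X_1\cup\dots\cup X_q$. Each $O_\alpha\Phi$ has definite occupation numbers. The eigenvalue equation for $H_\Lambda$ is

$$u_n=-\sum_\alpha(O_\alpha\Phi)_n,\qquad n\ne0, \tag{16}$$

where $\alpha$ runs over the terms of $V$.

*For every bounded region $\Lambda$, eq. (16) has a solution with $\|u\|\le2\delta$ and $\sum_n\|u_n\|<\infty$, and $\Psi_\Lambda$ is the unique ground state of $H_\Lambda$.*

To see this, let $\sigma_Y(v)=\|(1+m_Y)^{1/2}K_Y^{1/2}v\|$. If $X(n)$ meets $Y$, then $m_Y\ge1$ on $v_n$, so

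$$\sigma_Y(v_n)\le2\|m_Y^{1/2}H_Y^{1/2}v_n\|\le2\|u_n\| .$$

By (10) and $1+\sum a_i\le\prod(1+a_i)$,

$$\|O_\alpha\Phi\|\le|V_Y|\prod_i\sigma_Y(v_i)\le o_\alpha:=|V_Y|\prod_i2\|u_i\|. \tag{17}$$

The operator $m_Y$ is a number on $v_n$. The Cauchy–Schwarz inequality in $Y$ therefore gives

$$\sum_{Y\cap X(n)\ne\emptyset}|V_Y|e^{5t(Y)}\sigma_Y(v_n)\le2\delta\Big(\sum_xm_x\Big)^{1/2}\|H_0^{1/2}v_n\|\le2\delta\|u_n\|. \tag{18}$$

The last step, $\sum_x m_x\le H_0$, is the Pauli principle. It lets the kinetic energy pay for the interaction however many atoms share a site.

A site in the support of $O_\alpha\Phi$ lies either in $Y$ or in some $X_i$, say $X_1$. Since $Y$ has at most four sites, the weighted sum over the remaining configurations is at most $e^{16\|u\|}$. In the second case we sum over $Y$ by (18), with a factor 2 for the side on which $\hat v_1$ stands. The right side of (16) thus has norm at most

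$$\delta(1+4\|u\|)e^{16\|u\|}.$$

This estimate holds for each multilinear piece separately, so its derivative bounds the Lipschitz constant. Hence (16) is a contraction on the ball $\|u\|\le2\delta$.

The same estimate, without fixing a site, gives

$$\sum_\alpha\|O_\alpha\Phi\|\le\sum_Y\|V_Y\Phi\|+4\delta e^{32\delta}\sum_n\|u_n\| .$$

The first sum on the right is finite, because $\Lambda$ is bounded and the one-body terms annihilate $\Phi$. Iterating from $u=0$ gives $\sum_n\|u_n\|<\infty$. So $\Psi_\Lambda$ is an eigenvector, with some eigenvalue $E$.

For uniqueness, note that $H_\Lambda$ is self-adjoint as a form sum by (11). For a vector $\xi$ of either parity in a sector $n\neq0$,

$$e^{-S}(H_\Lambda-E)e^S\xi=H_0\xi+e^{-S}[V,\hat\xi]e^S\Phi .$$

Work in the norm $\sum_n\|\xi_n\|$, in which $e^{\pm S}$ are bounded. By (18), the last vector has norm at most $4\delta e^{32\delta}\|H_0\xi\|\le\frac12\|H_0\xi\|$. A Neumann series then shows that, on a dense set of vectors, $(H_\Lambda-E-\zeta)^{-1}$ extends analytically to ${\rm Re}\,\zeta<\frac14$. The only exception is a simple pole at $\zeta=0$, with residue along $\Psi_\Lambda$. By the spectral theorem, $E$ is the lowest eigenvalue and is simple.

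Now let $\Lambda$ be a disc centered on the axis. Then $H_\Lambda$ commutes with the physical angular momentum, the physical charge (particles minus holes), and the number of auxiliary quanta. All three annihilate $\Phi$. Since $\Psi_\Lambda$ is unique and $\langle\Phi,\Psi_\Lambda\rangle=1$, they annihilate $\Psi_\Lambda$ too. Therefore $\mathcal G\Psi_\Lambda=0$.

For $\xi$ of finite energy in the sector $n$, the vector $e^{-S^\dagger}\xi$ is supported in $X(n)$. Pairing it with $\mathcal G\Psi_\Lambda=0$ gives

$$\sum_{\alpha\ {\rm from}\ \mathcal G}(O_\alpha\Phi)_n=0\qquad\text{for all }n. \tag{19}$$

This identity is the reason that the trap produces no power-law correction.

**Excitations in the trap**: Let $S_Z$ be the sum of those $\hat v_n$ whose supports meet $Z$. We measure how far the trapped state $\Psi$ departs from the reference state at site $x$ by

$$e_x=\|H_x^{1/2}e^{-S_x}\Psi\|^2 .$$

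This quantity vanishes if $\Psi$ is replaced by $\Psi_\Lambda$. *We claim that*

$$e_x\le Cf(x),\qquad f(x)=D^2e^{|x-x_0|-D}+e^{-1/2T}. \tag{20}$$

To derive (20), note that $\hat v_n$ and $\hat v_n^\dagger$ have norm at most $2\|u_n\|$ with respect to each of the norms $\|K_Z^{1/2}\cdot\|$, including $Z=\emptyset$. So $e^{\pm S_Z}$ and their adjoints have norm at most $e^{4\delta|Z|}$. For $y\in Z$, the operator $S_Z-S_y$ commutes with $H_y$. Hence $\varphi=e^{-S_Z}\Psi$ satisfies

$$\|K_Z^{1/2}\mathcal Q_Z\varphi\|^2\le2\|H_Z^{1/2}\varphi\|^2\le2e^{8\delta|Z|}\sum_{y\in Z}e_y. \tag{21}$$

By (14), $e_x\le C(D+|x-x_0|)^2$. This proves (20) for $|x-x_0|>D$, and it shows that $\mathfrak m=\sup_xe_x/f(x)$ is finite.

Now let $|x-x_0|\le D$. Let $|j\rangle$ be the excited eigenstates of $H_x$, with definite particle number and energies $E_j\ge1$. Let $a_j=|0\rangle\langle j|$ be the corresponding operators at site $x$, which are odd when $|j\rangle$ is. Define

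$$B_j=e^Sa_je^{-S}=e^{S_x}a_je^{-S_x}.$$

Then $\|B_j\|\le2$. Since $\mathcal P_xe^{S_x}=\mathcal P_x$, we also have $\sum_jE_j\|B_j\Psi\|^2\ge e_x$.

For $\alpha$ from $V$ or $\mathcal G$, put $O_\alpha^\circ=O_\alpha-\widehat{O_\alpha\Phi}$, so that $O^\circ_\alpha=O^\circ_\alpha\mathcal Q_{Z_\alpha}$. For $\alpha$ from $\mathcal R$, put $O^\circ_\alpha=O_\alpha$. We have $e^{-S}H_0e^S=H_0+\sum_n\hat u_n$. By (16) and (19), the operators $\hat u_n$ and $\widehat{O_\alpha\Phi}$ add up to a constant. Thus

$$[\hat H,B_j]=-E_jB_j+\sum_{\alpha:\,Z_\alpha\ni x}e^S[O_\alpha^\circ,a_j]e^{-S}.$$

Insert this in (5) with $\kappa=E_j/2$, and sum over $j$. Since $\sum_je^{-E_j/2T}\le Ce^{-1/2T}$, we obtain

$$\tfrac12e_x\le Ce^{-1/2T}+\sum_{\alpha:\,Z_\alpha\ni x}|I_\alpha|,\qquad I_\alpha=\sum_j\langle\Gamma a_j\varphi,[O^\circ_\alpha,a_j]\varphi\rangle. \tag{22}$$

Here $Z=Z_\alpha$, $\varphi=e^{-S_Z}\Psi$ and $\Gamma=e^{S_Z^\dagger}e^{S_Z}$.

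By (11) and (17), $O_\alpha^\circ$ is form bounded by $2o_\alpha K_Z$. We treat the two orders of the commutator separately.

- For $O_\alpha^\circ a_j$, use $\sum_ja_j^\dagger K_Za_j\le K_Z\mathcal Q_x$.
- For $a_jO_\alpha^\circ$, use $\sum_ja_j^\dagger\Gamma a_j=\Gamma_0\mathcal Q_x$, where $\Gamma_0$ is the expectation of $\Gamma$ in the vacuum of site $x$. Like $\Gamma$, it has norm at most $e^{8\delta|Z|}$ with respect to $\|K_Z^{1/2}\cdot\|$.

For $\alpha$ from $V$ or $\mathcal G$, every occurrence of $\varphi$ now carries a factor $\mathcal Q_x$ or $\mathcal Q_Z$. So (21) gives

$$|I_\alpha|\le8\,o_\alpha\,e^{16\delta|Z|}\sum_{y\in Z}e_y. \tag{23}$$

For $\alpha$ from $\mathcal R$, the same bound holds with $1+\sum_y e_y$ in place of $\sum_y e_y$.

It remains to sum over $\alpha$. Either $x\in Y$, or $x\in X_1$ and $Y$ contains a site $y\in X_1$. In the second case, a spare factor $e^{2t(X_1)}$ from the norm $\|u\|$ pays for the choice of $y$ and for the growth of $s_y$ in (13). Therefore

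$$\sum_{\alpha:\,Z_\alpha\ni x}o_\alpha e^{3t(Z_\alpha)}\le\begin{cases}C_0\,\delta&\text{for }V\text{ and }\mathcal G,\\ Ce^{|x-x_0|-D}&\text{for }\mathcal R,\end{cases}$$

where $C_0$ is an absolute constant.

For $V$ and $\mathcal G$ we use $e_y\le\mathfrak mf(x)e^{t(Z)}$ in (23). For $\mathcal R$ we use $e_y\le CD^2t(Z)^2$. Then (22) gives $e_x\le(16C_0\delta\,\mathfrak m+C)f(x)$. For small $\delta$ this implies $\mathfrak m\le C$, which is (20). No gap of the trapped gas has been assumed.

**Density in the trap**: Let $\Delta(B)$ be the difference between the expectations of $B$ in $\Psi$ and in the normalized $\Psi_\Lambda$. Put $F(Z)=\max_{y\in Z}f(y)^{1/2}$. *For every bounded even operator $B$ on a finite set $Z$,*

$$|\Delta(B)|\le C\|B\|\,2^{|Z|}F(Z). \tag{24}$$

We prove this by a recursion of Kirkwood–Salsburg type. The best constant $\mathfrak m'$ in (24) is finite, because $f$ has a positive lower bound. Choose $x\in Z$. Since $S_x^2=0$ and $\mathcal P_xS_x=0$,

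$$\Psi=(\mathcal P_x+S_x)\Psi+\mathcal Q_xe^{-S_x}\Psi .$$

The last vector has norm at most $e_x^{1/2}$, and it vanishes for $\Psi_\Lambda$.

Let $B_0$ be the expectation of $B$ in the vacuum of $x$, and let $B'=B-B_0$. Then $\mathcal P_xB'\mathcal P_x=0$, so (20) gives

$$\Delta(B)=\Delta(B_0)+\Delta\big(S_x^\dagger B'\mathcal P_x+\mathcal P_xB'S_x+S_x^\dagger B'S_x\big)+O\big(\|B\|F(Z)\big).$$

The operator $B_0$ lives on one site fewer, which gains a factor $\frac12$. In the second term, each $\hat v_n$ enlarges the support at a cost of at most $2^{|X|}e^{t(X)/2}\le e^{5t(X)}$, where $X=X(n)$. Hence

$$\mathfrak m'\le\big(\tfrac12+8\delta+8\delta^2\big)\mathfrak m'+C,$$

which proves (24).

The density is unbounded, so one more step is needed. For any term $V_Y$, write

$$\Psi=e^{S_Y}\mathcal P_Y\Psi+e^{S_Y}\mathcal Q_Ye^{-S_Y}\Psi .$$

In the norm $\|K_Y^{1/2}\cdot\|$ the first vector is $O(1)$, and the second is $O(F(Y))$ by (21). The operator $\mathcal P_Ye^{S_Y^\dagger}V_Ye^{S_Y}\mathcal P_Y$ expands as in (15) into bounded operators on the sets $Z_\alpha$, with norms at most $o_\alpha$. Applying (24) to each gives

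$$|\Delta(V_Y)|\le C|V_Y|\,\big(F(Y)+F(Y)^2\big). \tag{25}$$

Let $\phi$ be a function with $|\phi|\le1$, supported in the unit disc about ${\bf r}_0$. Then $\int\phi\,\psi^\dagger\psi$ is a sum of terms whose sizes have Gaussian decay away from $x_0$. Sum (25) over these terms, and take the supremum over $\phi$. With $\rho_\Lambda$ the density of $\Psi_\Lambda$, and with the original energy unit restored,

$$\int_{|{\bf r}-{\bf r}_0|\le1}|\rho-\rho_\Lambda|\le C\big(e^{-cd}+e^{-\eta/4T}\big). \tag{26}$$

The constants do not depend on $\Lambda$.

**Height of the steps**: Keep $\mu_0$ fixed, and let $\Lambda,\Lambda'$ be any two bounded regions that agree within distance $d$ of a point ${\bf r}_1$. Repeat the derivation of (26) around ${\bf r}_1$, with

$$\hat H=H_{\Lambda'},\qquad\Psi\propto\Psi_{\Lambda'},\qquad T=0,\qquad\mathcal G=0,\qquad\mathcal R=\lambda(W_{\Lambda'}-W_\Lambda).$$

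Eq. (14) now follows from $\Psi_{\Lambda'}=(\mathcal P_x+S'_x)\Psi_{\Lambda'}$, where $S'$ belongs to $\Lambda'$. We obtain

$$\int_{|{\bf r}-{\bf r}_1|\le1}|\rho_\Lambda-\rho_{\Lambda'}|\le Ce^{-cd}. \tag{27}$$

So, as the radius $R$ of a disc $\Lambda$ grows, $\rho_\Lambda$ converges locally to a limit $\rho_\infty$ that does not depend on the center of the disc. Magnetic translations move the center and carry one unique ground state to the other. Hence $\rho_\infty$ is a constant.

By (27), $\rho_\Lambda$ approaches $\rho_\infty$ exponentially inside the disc. Outside the disc it approaches $\rho_\emptyset=g\nu/\pi$ exponentially. Therefore

$$\int\Big(\rho_\Lambda-\frac{g\nu}{\pi}\Big)=\pi R^2\Big(\rho_\infty-\frac{g\nu}{\pi}\Big)+O(R).$$

The left side is the charge of $\Psi_\Lambda$ [15], which we have shown to be zero. Thus $\rho_\infty=g\nu/\pi$. Letting $R\to\infty$ in (26) proves eq. (4). ∎

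Eq. (25) applies to any local term, so the pair density on a step is also exponentially close to that of the reference gas. Our result is restricted to two dimensions, bounded potentials $w$ and weak coupling, and we have not tried to optimize $\lambda_0$. It says nothing about the narrow rings between the steps, where a Landau level is partly filled and fractional quantum Hall states or reconstructed edges may appear.

---

**References and notes**

[1] T.-L. Ho and C. V. Ciobanu, Phys. Rev. Lett. **85**, 4648 (2000), cond-mat/0005508.

[2] N. Ghazanfari and M. Ö. Oktel, arXiv:0910.5361.

[3] M. Kulkarni, S. N. Majumdar and G. Schehr, Phys. Rev. A **103**, 033321 (2021).

[4] M. Kulkarni, P. Le Doussal, S. N. Majumdar and G. Schehr, arXiv:2208.02458.

[5] N. R. Smith, P. Le Doussal, S. N. Majumdar and G. Schehr, arXiv:2112.13355.

[6] E. Doko, A. L. Subaşı and M. Iskin, Phys. Rev. A **95**, 013601 (2017).

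[7] E. H. Lieb, J. P. Solovej and J. Yngvason, Phys. Rev. B **51**, 10646 (1995); D. Périce, arXiv:2212.03780.

[8] H. D. Cornean, E. L. Giacomelli, D. Monaco and M. H. Thorn, arXiv:2602.15522.

[9] D. A. Yarotsky, J. Stat. Phys. **118**, 119 (2005); J. Henheik, S. Teufel and T. Wessel, Lett. Math. Phys. **112**, 9 (2022).

[10] S. Bachmann, W. De Roeck, B. Donvil and M. Fraas, arXiv:2110.11194; Á. Capel, T. Möbus and K. Schmidt-Brauns, arXiv:2612.06286.

[11] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983); D. A. Yarotsky, J. Math. Phys. **45**, 2134 (2004). For gap stability under relatively bounded lattice perturbations, see D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006).

[12] M. B. Hastings, arXiv:1706.02270. For gap stability of lattice fermions, see also W. De Roeck and M. Salmhofer, arXiv:1712.00977.

[13] The inequality is due to Roepstorff, Araki and Sewell. See O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, Sec. 5.3.

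[14] The trapped state has infinitely many holes far from the cloud, so the constant in (12) is infinite. This is harmless, because (12) is used only in commutators. Each $N_x$ has finite mean, so operators on finitely many sites are well defined. If $B$ is a polynomial in the eigenmodes of the $k_x$, the anticommutation relations show that $\langle B^\dagger[\hat H,B]\rangle$ is the sum of the contributions of the separate terms. This sum converges absolutely by (11), (13) and (14). The operators $B_j$ and $B_j^\dagger$ are strong limits of such polynomials, with uniform bounds, in every norm $\|K_Z^{1/2}\cdot\|$. The weights $e^{5t}$ dominate the growth in (13) and (14). So (5), with the commutator evaluated term by term, holds for $B_j$.

[15] Let $\phi_L({\bf r})=\phi({\bf r}/L)$, with $\phi$ smooth, compactly supported and equal to 1 near the origin. By (8), $\int\phi_L(\rho_\Lambda-g\nu/\pi)$ is a particle term minus a hole term, plus a pair term. The state $\Psi_\Lambda$ has a finite mean number of particles and holes, so the first two converge to its charge as $L\to\infty$. For the same reason, the amplitude $\langle c_-c_+\rangle$ is a Hilbert–Schmidt kernel. The pair term is twice the real part of its inner product with $Q\phi_LP$. This operator tends weakly to zero, and its Hilbert–Schmidt norm is at most $\|[\phi_L,P]\|_{\rm HS}\le C\|\nabla\phi\|_2$. Hence the pair term vanishes in the limit.
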